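\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Leibenson's equation on graphs for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Leibenson equation $\partial_tu=\Delta_pu^q$ on infinite graphs for arbitrary $p>1$ and $q>0$. We prove that every integrable initial function has exactly one bounded solution. If $q(p-1)<1$, uniqueness on all graphs extends to $\ell^r$-data with $r>1$ precisely when $p=2$ or $q=1$. Under a \textit{Faber--Krahn inequality} with an arbitrary nonincreasing function, we obtain $\ell^r$-$\ell^\infty$ smoothing estimates for all $p$ and $q$, with optimal exponents for $r=1$. We also give matching integral tests for extinction and for conservation of mass. On Cayley graphs of polynomial growth of order $N$, these results determine the decay of solutions of nonzero finite mass for all $p$ and $q$. In the critical case $q(p-1)=1-p/N$, the quantity $-\log\|u(t)\|_\infty$ grows like $t^{N/(N-p)}$.
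\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Leibenson equation
\[
\partial_tu=\Delta_pu^q,\qquad p>1,\quad q>0,
\]
contains the porous medium and fast diffusion equations ($p=2$) and the parabolic $p$-Laplace equation ($q=1$). Its behavior depends mainly on the numbers
\[
a:=q(p-1),\qquad \delta:=a-1.
\]
On Riemannian manifolds, S\"urig proved power-law smoothing estimates under a Sobolev inequality \cite{S1}. For $\delta<0$ he also proved conservation of mass when the volume growth is at most $R^N$ with $N\delta+p>0$ \cite{S2}.

On graphs, the case $q=1$ was studied by Hua and Mugnolo \cite{HM} and by Andreucci and Tedeev \cite{AT}. For $p=2$, Bianchi, Hua, Setti and Wojciechowski obtained extinction and $\ell^1$-$\ell^s$ smoothing from a Sobolev inequality \cite{BHSW1}, and they characterized uniqueness of bounded solutions \cite{BHSW2}. The general equation was treated by S\"urig and Zhao \cite{SZ}. They proved uniqueness in $L^\infty([0,T);\ell^r)$ when $a\ge r$, and smoothing and propagation estimates when $a>1$. For small $a$, their results on conservation of mass, and on extinction with $q\le1$, concern limits of Dirichlet problems on balls, called exhaustion solutions.

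Our aim is to remove these restrictions for integrable data, and to show that integrability matters. We use the setting of \cite{SZ}. Thus $G=(V,E,\omega)$ is an infinite, connected, locally finite graph with symmetric positive edge weights, and
\[
\mu(x)=\sum_{y\sim x}\omega_{xy},\qquad \mu_0:=\inf_{x\in V}\mu(x)>0.
\]
Powers are signed, that is, $s^\alpha=|s|^{\alpha-1}s$. With $\nabla_{xy}f=f(y)-f(x)$, set
\[
\Delta_pf(x)=\frac1{\mu(x)}\sum_{y}(\nabla_{xy}f)^{p-1}\omega_{xy},\qquad
\cE(f)=\sum_{x,y}|\nabla_{xy}f|^p\omega_{xy}.
\]
We regard $\mu$ as a measure on $V$ and write $\|\cdot\|_r$ for the norm of $\ell^r=\ell^r(V,\mu)$. The graph distance is $d$, and $B_R$ is the closed ball of radius $R$ about a fixed vertex $x_0$. We write $s_\pm=\max\{\pm s,0\}$. The Cauchy problem is
\begin{equation}\label{CP}
\partial_tu=\Delta_pu^q\quad\text{in }V\times[0,T),\qquad u(\cdot,0)=u_0.
\end{equation}

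\begin{definition}
A \emph{solution} of \eqref{CP} is a bounded function on $V\times[0,T)$ that is $C^1$ in $t$ at each vertex and satisfies \eqref{CP} pointwise.
\end{definition}

Since $\mu_0>0$, this class contains the solutions in $L^\infty([0,T);\ell^r)$ considered in \cite{SZ}. Solutions may change sign. Our first two results concern uniqueness.

\begin{theorem}\label{T1}
Let $p>1$ and $q>0$. For every $u_0\in\ell^1$, problem \eqref{CP} has exactly one solution, and this solution is global. If $u,v$ are the solutions with data $u_0,v_0\in\ell^1$, then
\begin{equation}\label{contr}
\|(u(t)-v(t))_+\|_1\le\|(u_0-v_0)_+\|_1\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

In particular, every solution with integrable data is an exhaustion solution.

\begin{theorem}\label{T2}
\begin{enumerate}[(i)]
\item If $p=2$, or $q=1$, or $\min\{q,a\}\ge1$, then \eqref{CP} has exactly one solution for every $u_0\in\ell^\infty$.
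\item If $a<1$, $p\ne2$ and $q\neq1$, then there are a graph $G$ and a function $u_0\in\bigcap_{r>1}\ell^r$ for which \eqref{CP} has two different solutions. Both belong to $L^\infty([0,\infty);\ell^r)$ for every $r>1$.
\end{enumerate}
\end{theorem}

The case $p=2$ of (i) is due to \cite{BHSW2}. Theorems \ref{T1} and \ref{T2} settle uniqueness in every $\ell^r$, except in the range $q<1\le a<r$. That range is not covered by \cite[Theorem 1.4]{SZ} either, and we leave it open. The data in (ii) change sign, and we do not know whether nonnegative examples exist in $\ell^r$ with $r<\infty$.

We turn to large-time estimates.

\begin{definition}
Let $\Lambda:(0,\infty)\to(0,\infty)$ be nonincreasing. The graph $G$ satisfies the \emph{Faber--Krahn inequality} with $\Lambda$ if, for every nonempty finite $U\subset V$ and every $f$ vanishing outside $U$,
\begin{equation}\label{FK}
\Lambda(\mu(U))\,\|f\|_p^p\le\cE(f).
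\end{equation}
\end{definition}

We impose no further condition on $\Lambda$. For $1\le r<\infty$ define
\begin{equation}\label{theta}
\theta=\begin{cases}
p-1,&\delta>0,\\
\max\{1,p-1\},&\delta=0,\\
a,&\delta<0,\ r=1,\\
0,&\delta<0,\ r>1,
\end{cases}
\qquad
\cI(W)=\left(\int_{\mu_0}^W\left[\frac{(W/v)^{\delta_-/r}}{\Lambda(v)}\right]^{1/\theta}\frac{dv}v\right)^{\theta}.
\end{equation}
For $\theta=0$, $\cI(W)$ means the supremum of the bracket over $\mu_0\le v\le W$. We put $\cI(W)=0$ for $W<\mu_0$.

\begin{theorem}\label{T3}
Let $p>1$, $q>0$, $1\le r<\infty$, and assume \eqref{FK}. There is $C=C(p,q,r)$ such that every solution with $u_0\in\ell^r$ satisfies, for every $k>0$,
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le k\qquad\text{whenever}\qquad t\ge Ck^{-\delta}\,\cI\bigl(Ck^{-r}\|u_0\|_r^r\bigr).
\end{equation}
For $r=1$ and any $p,q$, this statement is false with any smaller value of $\theta$.
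\end{theorem}

If $v^{-p/N}/\Lambda(v)$ is nondecreasing and $N\delta+pr>0$, then
\begin{equation}\label{regular}
\cI(W)\le C/\Lambda(W).
\end{equation}
For $\delta>0$, \eqref{smooth} then becomes the estimate of \cite[Theorem 1.7]{SZ}, where this monotonicity and a second regularity condition are assumed.

Theorem \ref{T3} also applies to constant $\Lambda$, which is excluded in \cite{SZ}. For $\delta>0$ it then gives $\|u(t)\|_\infty\le C(t^{-1}\log^{p-1}t)^{1/\delta}$ for large $t$. For $p=2$ this is the rate known on hyperbolic space \cite{V,GM}. For the heat equation, $\cI$ is the integral that appears in Grigor'yan's heat kernel bound \cite{Gr}.

\begin{corollary}\label{C1}
Assume \eqref{FK} and $\delta<0$. Suppose that the number
\[
B=\left(\int_{\mu_0}^\infty\left[\frac{v^{\delta}}{\Lambda(v)}\right]^{1/a}\frac{dv}v\right)^a\quad(r=1),\qquad
B=\sup_{v\ge\mu_0}\frac{v^{\delta/r}}{\Lambda(v)}\quad(r>1)
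\]
is finite. Then every solution with $u_0\in\ell^r$ vanishes for $t\ge CB\|u_0\|_r^{1-a}$.
\end{corollary}

With $\Lambda(v)=cv^{-p/N}$ and $r=N(1-a)/p>1$, this extends \cite[Theorem 1.9]{SZ} to all solutions and all $q$. The next result goes in the opposite direction and needs no Faber--Krahn inequality.

\begin{theorem}\label{T4}
Let $\delta<0$, $u_0\in\ell^1$ and $M=\|u_0\|_1>0$. For $R_0\in\mathbb N$ and $R>2R_0$ put
\[
Y=\int_{2R_0}^R\bigl[\rho^p\mu(B_\rho)^\delta\bigr]^{1/a}\frac{d\rho}\rho .
\]
Then, with $C=C(p,q)$ and for all $t>0$,
\begin{equation}\label{prop}
\int_{B_R}|u(t)|\,d\mu\ge\Bigl|\int u_0\,d\mu\Bigr|-\int_{V\setminus B_{R_0}}|u_0|\,d\mu-CM\bigl(tM^\delta Y^{-a}\bigr)^{1/p}.
\end{equation}
If $Y\to\infty$ as $R\to\infty$, then $\int u(t)\,d\mu=\int u_0\,d\mu$ for all $t>0$.
\end{theorem}

The integral diverges when $\mu(B_R)\le CR^N$ and $N\delta+p\ge0$, which is the hypothesis of \cite[Theorem 1.5]{SZ}. Combining the upper and lower bounds gives the following classification.

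\begin{theorem}\label{T5}
Assume that $\mu(B_R)\le CR^N$ for $R\ge1$ and that \eqref{FK} holds with $\Lambda(v)=cv^{-p/N}$. Let $u_0\in\ell^1$ and $\int u_0\,d\mu\neq0$. Then the following hold for large $t$, with constants that may depend on $u_0$.
\begin{enumerate}[(i)]
\item If $a>1-p/N$, then $\|u(t)\|_\infty\asymp t^{-N/(N\delta+p)}$.
\item If $a=1-p/N$, then $-\log\|u(t)\|_\infty\asymp t^{N/(N-p)}$.
\item If $a<1-p/N$, then $u(t)\equiv0$.
\end{enumerate}
\end{theorem}

For nonnegative data, (i) was proved in \cite{SZ} when $a>1$. The rate in (ii) was found for $p=2$ in $\mathbb R^N$ by Galaktionov, Peletier and V\'azquez \cite{GPV}.

\begin{example}\label{Ex}
Recall Cheeger's inequality (see \cite[Appendix A]{SZ} for the argument). Suppose that $\chi$ is nonincreasing and that the edge boundary of every finite set $U$ has weight at least $\chi(\mu(U))\mu(U)$. Then \eqref{FK} holds with $\Lambda=c_p\chi^p$. On a Cayley graph with $\mu(B_R)\asymp R^N$ one can take $\chi(v)=cv^{-1/N}$ by \cite{CSC}. So Theorem \ref{T5} applies to these graphs for all $p$ and $q$.

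Now let $a<1$, $N=p/(1-a)$ and $\gamma\ge0$. Consider the half-line $\{0,1,\dots\}$ with weights $\omega_{n,n+1}=(n+1)^{N-1}\log^\gamma(n+2)$. Here $\mu(B_R)\asymp R^N\log^\gamma R$. A set with largest element $n$ has boundary weight at least $\omega_{n,n+1}$, so $\Lambda(v)\asymp(v^{-1}\log^\gamma v)^{1-a}$ for large $v$. For integrable data, Theorem \ref{T4} gives conservation of mass if $\gamma\le a/(1-a)$, and Corollary \ref{C1} gives extinction if $\gamma>a/(1-a)$. Thus the two integral tests are complementary on this family.
\end{example}

Section \ref{S2} contains the proofs of Theorems \ref{T1} and \ref{T2}. The smoothing estimate and Corollary \ref{C1} are proved in Section \ref{S3}, and Theorems \ref{T4} and \ref{T5} in Section \ref{S4}. The optimality of $\theta$ is shown in Appendix \ref{App}. The letters $c,C$ denote positive constants that may change from line to line.

\section{Existence, Comparison Principles and Non-Uniqueness}\label{S2}

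\subsection{Existence and Basic Estimates}
Put $\cL u=\partial_tu-\Delta_pu^q$. If $u$ is a solution, then so are $-u$ and $\lambda u(x,\lambda^\delta t)$ for $\lambda>0$. For finitely supported $g$ we have Green's formula
\[
\int g\,\Delta_pf\,d\mu=-\frac12\sum_{x,y}(\nabla_{xy}f)^{p-1}\nabla_{xy}g\;\omega_{xy}.
\]

\begin{lemma}\label{Kato}
\begin{enumerate}[(i)]
\item If $\varepsilon\in\mathbb R$ and $A=\{f-g>\varepsilon\}$ is finite, then $\int_A(\Delta_pf-\Delta_pg)\,d\mu\le0$.
\item Let $\Omega$ be finite. Let $u,v$ be Lipschitz in $t$ at each vertex, with $u\le v$ outside $\Omega$. Then, for a.e.\ $t$,
\[
\frac d{dt}\int(u-v)_+\,d\mu\le\int_\Omega(\cL u-\cL v)_+\,d\mu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the edges inside $A$ cancel, and $\nabla_{xy}f<\nabla_{xy}g$ for $x\in A$, $y\notin A$. For (ii), the left side equals $\int_{\{u>v\}}\partial_t(u-v)\,d\mu$ for a.e.\ $t$. Apply (i) with $f=u^q$, $g=v^q$ and $\varepsilon=0$.
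\end{proof}

Given a finite $\Omega$, initial values in $\Omega$, and bounded Lipschitz values outside $\Omega$, Peano's theorem yields a local solution of $\cL u=0$ in $\Omega$. By comparison with constants it is bounded by the supremum of the data, and hence global.

Consider a uniformly bounded sequence of such solutions in sets $\Omega_n\uparrow V$. Their time derivatives at each vertex are eventually uniformly bounded. So a subsequence converges at each vertex, locally uniformly in $t$ and together with its time derivatives, to a solution of \eqref{CP}. As in \cite{SZ}, this gives a global solution for every $u_0\in\ell^\infty$.

\begin{lemma}\label{decay}
Let $u$ be a solution with $u_0(x)\to0$ as $x\to\infty$. Then $\sup_{t\le T'}|u(x,t)|\to0$ as $x\to\infty$, for every $T'<T$. The functions $\int(u(t)-k)_+d\mu$, $k>0$, and $\|u(t)\|_r$, $1\le r\le\infty$, are nonincreasing. If $J\in C^1(\mathbb R)$ vanishes near $0$, then
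\begin{equation}\label{energy}
\frac d{dt}\int J(u)\,d\mu=-\frac12\sum_{x,y}(\nabla_{xy}u^q)^{p-1}\nabla_{xy}J'(u)\,\omega_{xy}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|u|\le K$ and $\varepsilon>0$. For $z\in V$ put
\[
b(x,t)=\varepsilon(1+t)+K\min\{d(x,z)/R,1\}.
\]
Since $|\nabla_{xy}b|\le K/R$ on edges, uniform continuity gives $\Delta_pb^q\le\varepsilon$ on $[0,T']$ for some large $R$ independent of $z$. Thus $\cL b\ge0$. For all but finitely many $z$ we have $u_0\le\varepsilon$ on the ball of radius $R$ about $z$. Lemma \ref{Kato} in this ball gives $u(z,t)\le\varepsilon(1+t)$. The same holds for $-u$, which proves the first claim.

Hence, for each $k>0$, the sets $\{|u(t)|>k\}$, $t\le T'$, lie in one finite set. Green's formula now gives \eqref{energy}, and Lemma \ref{Kato} with $v\equiv k$ shows that $\int(\pm u-k)_+d\mu$ is nonincreasing. This implies the claim for $r=\infty$. For $r=1$ let $k\to0$, and for $1<r<\infty$ integrate against $k^{r-2}dk$.
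\end{proof}

The next lemma uses the scaling argument of B\'enilan and Crandall \cite{BC}. Approximation with constant exterior values is also used in \cite{BHSW1}.

\begin{lemma}\label{major}
Let $u$ be as in Lemma \ref{decay} and $T'<T$. Let $f\ge u_0$ be a function tending to $0$ at infinity. There is a global solution $\bar u$ with initial value $f$ such that $\bar u\ge u$ on $[0,T']$ and
\begin{equation}\label{BCineq}
\|(\bar u+\delta t\,\partial_t\bar u)_-\|_1\le\|f_-\|_1\qquad\text{for all }t>0.
\end{equation}
If $f\ge0$, then $\bar u\ge0$.
\end{lemma}

\begin{proof}
Choose finite sets $\Omega_n\uparrow V$ with $u\le1/n$ outside $\Omega_n$ for $t\le T'$. Let $u_n$ solve the equation in $\Omega_n$ with initial value $f$ and exterior value $1/n$. By Lemma \ref{Kato}, $u_n\ge u$ on $[0,T']$, and $u_n\ge0$ if $f\ge0$.

For $\lambda>1$, the function $\lambda u_n(\lambda^\delta t)$ solves the equation in $\Omega_n$ and has a larger exterior value. Therefore
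\[
\int_{\Omega_n}\bigl(u_n(t)-\lambda u_n(\lambda^\delta t)\bigr)_+d\mu\le(\lambda-1)\|f_-\|_1.
\]
Divide by $\lambda-1$ and let $\lambda\downarrow1$. Then let $n\to\infty$ along a convergent subsequence and apply Fatou's lemma.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{T1}]
Call a solution with data in $\ell^1$ \emph{strong} on $[0,T']$ if $\int_s^{T'}\|\partial_tu\|_1dt<\infty$ for all $s>0$.

We first prove \eqref{contr} for strong solutions $u,v$. For $\varepsilon>0$ the set $\{u^q-v^q>\varepsilon\}$ is finite, so the integral of $\partial_t(u-v)$ over it is nonpositive by Lemma \ref{Kato}. For a.e.\ $t$ we have $\partial_t(u-v)\in\ell^1$, and letting $\varepsilon\to0$ gives
\[
\int_{\{u>v\}}\partial_t(u-v)\,d\mu\le0 .
\]
By Fubini's theorem, $\|(u(t)-v(t))_+\|_1$ is nonincreasing on $(0,T']$. As $t\to0$ we have $u(t)\to u_0$ pointwise, and $\|u(t)\|_1\le\|u_0\|_1$. Hence $u(t)\to u_0$ in $\ell^1$. The same holds for $v$, and \eqref{contr} follows.

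Now let $u$ be any solution with $M=\|u_0\|_1<\infty$, and take $\bar u$ from Lemma \ref{major} with $f=u_0$. We claim that $\bar u$ is strong. If $a\ge1$, the equation gives $\|\partial_t\bar u\|_1\le C\|\bar u\|_a^a$, which is bounded. If $a<1$, then \eqref{BCineq} gives $\|(\partial_t\bar u)_+\|_1\le2M/(|\delta|t)$. Integrating in time at each vertex and summing, we obtain
\[
\int_s^{T'}\|(\partial_t\bar u)_-\|_1dt\le\int_s^{T'}\|(\partial_t\bar u)_+\|_1dt+\|\bar u(T')-\bar u(s)\|_1<\infty .
\]
This proves the claim.

Applying the same construction to $-u$ gives a strong solution $\underline u\le u$ with initial value $u_0$. By the first part, $\underline u=\bar u$ on $[0,T']$. Thus every solution with integrable data is strong. This proves \eqref{contr} in general, and uniqueness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $u,v$ be solutions with the same data, and fix $T'<T$ and $\varepsilon>0$.

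Suppose that $q=1$ or $\min\{q,a\}\ge1$, and put $H(s,s')=(s'^q-s^q)^{p-1}$. For $s\ne s'$,
\[
(\partial_s+\partial_{s'})H=a\,|s'^q-s^q|^{p-2}\bigl(|s'|^{q-1}-|s|^{q-1}\bigr).
\]
This vanishes if $q=1$. If $q>1$, it is homogeneous of degree $a-1\ge0$, and it is bounded on the unit circle because it is $O(|s-s'|^{p-1})$ near the diagonal. So there is $K$ such that $H(s+w,s'+w)\le H(s,s')+Kw$ for $w\ge0$ and for arguments in the relevant bounded range.

Assume that $e^{-Kt}(u-v)-\varepsilon t-d(x,x_0)/R$ has a positive maximum on $V\times[0,T']$, at $(x,t)$. Then $t>0$ and $w:=(u-v)(x,t)>0$, and $\partial_t(u-v)(x,t)\ge Kw+\varepsilon$. Also $u(y,t)\le v(y,t)+w+e^{KT'}/R$ for $y\sim x$. By the equation and uniform continuity, $\partial_t(u-v)(x,t)\le Kw+\varepsilon/2$ if $R$ is large, a contradiction. Letting $R\to\infty$ and $\varepsilon\to0$ gives $u\le v$, and symmetry gives $u=v$.

For $p=2$ put $Z=\int_0^t(u^q-v^q)\,ds$, so that $\Delta_2Z=u-v$. At a positive maximum of $Z-\varepsilon t-d(x,x_0)/R$ we would have $u^q-v^q\ge\varepsilon$ and $u-v\le1/R$. This is impossible for large $R$. Hence $Z\le0$, and $Z=0$ by symmetry.
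\end{proof}

\subsection{Non-Uniqueness}\label{nonuniq}
We construct a background flow that carries a unit of mass in from infinity in finite time. The flow is driven by leaves attached to a path. The following lemma shows that these leaves can supply the required forcing.

\begin{lemma}\label{approx}
Let $\kappa>0$ and $K\ge2$. Let $F$ be a step function on $[0,1]$ with $|F|\le K$ and at most $K$ jumps. There are at most $K^C$ pairs $(\epsilon_i,T_i)\in\{\pm1\}\times[0,2]$ such that
\[
\int_0^1\Bigl|F(t)-\frac1K\sum_i\epsilon_i(T_i-t)_+^\kappa\Bigr|\,dt\le\frac CK,\qquad C=C(\kappa).
\]
\end{lemma}

\begin{proof}
Extend $F$ by zero and mollify it at scale $K^{-3}$. The result $\tilde F$ is within $C/K$ of $F$ in $L^1$, and $|\tilde F^{(l+1)}|\le K^C$ for $l=\lfloor\kappa\rfloor+1$. Taylor's formula at $2$ and the Beta integral give, for $0\le t\le 1$,
\[
\tilde F(t)=\int_0^2(s-t)_+^\kappa g(s)\,ds,\qquad g(s)=\pm c_\kappa\int_s^2(\sigma-s)^{l-\kappa-1}\tilde F^{(l+1)}(\sigma)\,d\sigma .
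\]
In particular $|g|\le K^C$. Replace each measure $g_\pm ds$ by atoms of mass $1/K$. Place one atom at the point where $\int_s^2g_\pm$ first reaches each positive multiple of $1/K$ as $s$ decreases. Since $(s-t)_+^\kappa$ is monotone in $s$ with values in $[0,2^\kappa]$, this changes the integral by at most $2^{\kappa+1}/K$.
\end{proof}

We may prescribe the vertex measure in the following way. Given weights $\omega$ and a function $\nu(x)>\sum_y\omega_{xy}$, take two copies of the graph. Join each vertex $x$ to its twin by an edge of weight $\nu(x)-\sum_y\omega_{xy}$. The resulting \emph{double} has $\mu=\nu$. For functions that agree on the two copies, the new edges contribute nothing to $\Delta_p$. We therefore describe only one copy.

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Below, $n\ge n_0$ with $n_0$ large. All constants, including the exponents in bounds of the form $n^C$, are independent of $n_0$.

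\textbf{Step 1. Transport along a path.}
Take vertices $x_n$, $n\ge n_0$, with
\[
\nu(x_n)=2^n,\qquad\omega_{x_nx_{n+1}}=2^{an}n^\gamma,
\]
where $\gamma$ is chosen below. For a function $f$ on this path put
\[
Pf(x_n)=2^n\partial_tf(x_n)-\sum_{m=n\pm1}(\nabla_{x_nx_m}f^q)^{p-1}\omega_{x_nx_m}.
\]
We construct $\hat v$ and $\hat u=\hat v+w$ on an interval $[0,t_*]\subset[0,1]$. They will be Lipschitz in $t$ at each vertex, vanish at $t=0$, and have these properties:
\begin{enumerate}[(a)]
\item $|\hat u(x_n)|+|\hat v(x_n)|\le n^C2^{-n}$;
\item $\sum_n\int_0^{t_*}|P\hat u-P\hat v|(x_n)\,dt\le C/n_0$;
\item $P\hat v(x_n)$ is within $Cn^{-2}$ in $L^1(0,t_*)$ of a step function $F_n$ with at most $C$ jumps and $|F_n|\le n^C$;
\item $\nu w\ge1/2$ at $(x_{n_0+1},t_*)$.
\end{enumerate}

Let $\eta=|q-1|/2$ and $\Gamma=n^\beta$, where $\beta\min\{\eta,q|p-2|\}=2$. During \emph{stage $n$}, for $n>n_0$, the values of $2^n\hat v$ at $x_{n-1},x_n,x_{n+1},x_{n+2}$ are the constants
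\[
(b_{-1},b_0,b_1,b_2)=\begin{cases}
(\Gamma,\Gamma,0,0),&p>2\ (\text{so }q<1),\\
(\Gamma^2,\Gamma,0,\Gamma^2),&p<2,\ q<1,\\
(\Gamma^2,0,\Gamma,\Gamma^2),&p<2,\ q>1,
\end{cases}
\]
and $\hat v=0$ elsewhere. We set $w(x_n)=2^{-n}\xi(t)$, $w(x_{n+1})=2^{-n-1}(1-\xi(t))$, and $w=0$ elsewhere. The function $\xi$ will increase from $0$ to $1-\Gamma^{-\eta}$. Put
\[
Z_0=(b_0+\xi)^q-b_0^q,\qquad Z_1=\bigl(b_1+\tfrac{1-\xi}2\bigr)^q-b_1^q .
\]
If $q<1$, then $Z_0\le\Gamma^{q-1}$ and $c\Gamma^{-q\eta}\le Z_1\le1$. If $q>1$, then $Z_0\le1$ and $c\Gamma^{\eta}\le Z_1\le C\Gamma^{q-1}$. In both cases $2Z_0\le Z_1\le\Gamma^q/2$ for large $n$.

The flux of $\hat u$ from $x_{n+1}$ to $x_n$ exceeds that of $\hat v$ by $n^\gamma j(\xi)$, where
\[
j(\xi)=(b_1^q-b_0^q+Z_1-Z_0)^{p-1}-(b_1^q-b_0^q)^{p-1}\asymp\Gamma^{q(p-2)}Z_1 .
\]
Let $\xi$ solve $\xi'=n^\gamma j(\xi)$. Since $j\ge\Gamma^{-C}$, we can fix $\gamma$ so that the stage lasts at most $n^{-2}$.

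With this choice of $\xi$, the only contributions to $P\hat u-P\hat v$ come from the edges $x_{n-1}x_n$ and $x_{n+1}x_{n+2}$. For $p>2$ they are at most $Cn^\gamma(Z_0^{p-1}+Z_1^{p-1})\le Cn^\gamma Z_1$. For $p<2$ they are at most $Cn^\gamma\Gamma^{2q(p-2)}Z_1$. In both cases this is at most $C\Gamma^{-q|p-2|}\xi'$. So stage $n$ contributes at most $Cn^{-2}$ to the sum in (b).

Between stage $n$ and stage $n-1$ insert a transition of length $n^{-\gamma'}$. During it, $\hat v$ is interpolated linearly and $\xi$ increases linearly to $1$. All fluxes are then at most $n^C$, with $C$ independent of $\gamma'$. Fix $\gamma'\ge C+2$. The fluxes have time integral at most $n^{-2}$ over the transition, and $\int\|\partial_tw\|_1dt=2\Gamma^{-\eta}\le2n^{-2}$ there.

Run the stages in decreasing order of $n$, so that they accumulate at $t=0$ and stage $n_0+1$ ends at $t_*$. Then $t_*\le C/n_0\le1$, and (a), (b) and (d) hold. For (c), note that $P\hat v(x_n)$ vanishes outside boundedly many stages and transitions. It is constant during each stage. During each transition it is a constant plus the flux terms just estimated.

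\textbf{Step 2. The leaves.}
Put $\kappa=a/(1-a)$. Apply Lemma \ref{approx} to $F_n$, extended by zero, with $K=n^{C}\ge n^2$. Put $D=2^{-n/2}$. For each resulting pair $(\epsilon_i,T_i)$ attach a leaf $z_i$ to $x_n$, with
\[
\omega_{x_nz_i}=\frac1{KD^a},\qquad\nu(z_i)=\frac{1-a}{KD},\qquad
\hat u(z_i,t)=\hat v(z_i,t)=\epsilon_iD\,(T_i-t)_+^{1/(1-a)} .
\]
There are at most $n^C$ leaves at $x_n$, and $a<1$. So for large $n_0$ we have $\nu\ge1$ and $\nu(x)>\sum_y\omega_{xy}$ at every vertex. Let $G$ be the double of this graph.

Let $f$ be $\hat u$ or $\hat v$. Then $-\nu(z_i)\partial_tf(z_i)=K^{-1}\epsilon_i(T_i-t)_+^\kappa$. The flux from $z_i$ to $x_n$ is
\[
K^{-1}\Bigl(\epsilon_i(T_i-t)_+^{q/(1-a)}-\bigl(f(x_n)/D\bigr)^q\Bigr)^{p-1}.
\]
By (a) and H\"older continuity of powers, these two quantities differ by at most $n^C2^{-cn}$. At $x_n$, the value $\nu\cL f$ equals $Pf$ minus the total flux from the leaves. Hence (b), (c) and Lemma \ref{approx} give
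\begin{equation}\label{resid}
\int_0^{t_*}\|\cL f\|_1\,dt\le C/n_0\le1/8 .
\end{equation}
The common initial value $u_0$ of $\hat u$ and $\hat v$ is supported on the leaves. For every $r>1$,
\[
\|u_0\|_r^r\le C_r\sum_nn^C2^{-(r-1)n/2}<\infty .
\]

\textbf{Step 3. Exact solutions.}
Solve the equation in finite sets $\Omega\uparrow V$, with initial value $u_0$ and exterior values $f$. By Lemma \ref{Kato} and \eqref{resid}, these solutions stay within $1/8$ of $f$ in $\ell^1$. Passing to the limit gives solutions $u,v$ on $[0,t_*]$ with
\[
\|u(t_*)-\hat u(t_*)\|_1\le1/8,\qquad\|v(t_*)-\hat v(t_*)\|_1\le1/8 .
\]
By (d), $u(t_*)\ne v(t_*)$. Continue both to global solutions. They belong to $L^\infty([0,\infty);\ell^r)$ for all $r>1$ by Lemma \ref{decay}.
\end{proof}

\section{Asymptotic Properties and Finite Time Extinction}\label{S3}

Throughout this section we assume \eqref{FK}. We cut a function at the levels where the measure of its level sets halves. This is a discrete form of Talenti's rearrangement argument \cite{Ta}.

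\begin{lemma}\label{slice}
Let $f\ge0$ and $\mu(\{f>0\})\le W$. For $j\ge0$ put $v_j=2^{-j}W$ and
\[
l_j=\min\{l\ge0:\mu(\{f>l\})\le v_j\},\qquad h_j=l_{j+1}-l_j,\qquad f_j=\min\{(f-l_j)_+,h_j\}.
\]
Then $h_j=0$ if $v_j<\mu_0$, and $\max f=\sum_jh_j$. Moreover, for every $s>0$,
\begin{equation}\label{slices}
v_j\Lambda(v_j)h_j^p\le2\cE(f_j),\qquad\sum_j\cE(f_j)\le\cE(f),\qquad\int f^sd\mu\le C_s\sum_jv_jh_j^s .
\end{equation}
\end{lemma}

\begin{proof}
We have $l_0=0$, and $l_j=\max f$ when $v_j<\mu_0$. The support of $f_j$ has measure at most $v_j$. If $h_j>0$, then $f_j=h_j$ on $\{f\ge l_{j+1}\}$, and this set has measure greater than $v_j/2$. So the first inequality follows from \eqref{FK}.

The numbers $\nabla_{xy}f_j$ have a common sign and add up to $\nabla_{xy}f$, which gives the second inequality. For the third, use $\int f^sd\mu\le\sum_jv_jl_{j+1}^s$ and
\[
l_{j+1}^s=\Bigl(\sum_{i\le j}h_i\Bigr)^s\le C_s\sum_{i\le j}2^{(j-i)/2}h_i^s,
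\]
and exchange the order of summation.
\end{proof}

For $\delta\ne0$ and $r=1$, we combine \eqref{BCineq} with an elliptic estimate at fixed time. A similar combination underlies the Green function method for porous medium equations; see, e.g., \cite{BBGG}. The iterations over levels are of De Giorgi type.

\begin{proof}[Proof of \eqref{smooth}]
Apply Lemma \ref{major} to $u$ and to $-u$, with $f=|u_0|$. We may therefore assume that $u$ is global and
\begin{equation}\label{BCpos}
u\ge0,\qquad u+\delta t\,\partial_tu\ge0 .
\end{equation}
Put $M=\|u_0\|_r^r$, so that $\mu(\{u(t)>k\})\le Mk^{-r}$. By scaling, it suffices to prove that $\|u(t)\|_\infty\le e^8$ for $t\ge C\cI(CM)$. This is clear if $M<\mu_0$, so let $M\ge\mu_0$.

Take $W=M$ if $\delta\ne0$. If $\delta=0$, take $W=C_1M$ with a large constant $C_1\ge2^r$. Let $v_j=2^{-j}W$ and
\[
S=\Biggl(\sum_{j\ge0,\ v_j\ge\mu_0}\left[\frac{(W/v_j)^{\delta_-/r}}{\Lambda(v_j)}\right]^{1/\theta}\Biggr)^\theta,
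\]
with the maximum of the bracket if $\theta=0$. Comparing the $j$th term with the integral over $[v_j,2v_j]$ shows that $S\le C\cI(2W)$. So it suffices to prove the bound for $t\ge CS$.

Fix $t>0$ and $k\ge1$, and apply Lemma \ref{slice} to $f=(u^q-k^q)_+$. Each $f_j$ is a nondecreasing $1$-Lipschitz function of $u^q$. Green's formula therefore gives $\cE(f_j)\le-2\int f_j\,\partial_tu\,d\mu$. Hence, by \eqref{slices},
\begin{equation}\label{elliptic}
v_j\Lambda(v_j)h_j^{p-1}\le4\int_{\{f_j>0\}}(\partial_tu)_-\,d\mu .
\end{equation}

\textbf{Case 1.} $\delta>0$.
Suppose that $K=\|u(t)\|_\infty>2$, and take $k=K/2$. By \eqref{BCpos} we have $(\partial_tu)_-\le K/(\delta t)$. So \eqref{elliptic} gives $h_j^{p-1}\le CK/(t\Lambda(v_j))$. Summing over $j$, we obtain
\[
(1-2^{-q})K^q=\sum_jh_j\le C(KS/t)^{1/(p-1)} .
\]
Therefore $t\le CK^{-\delta}S\le CS$, as required.

\textbf{Case 2.} $\delta<0$.
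Put $E_k(t)=\int J_k(u(t))\,d\mu$, where
\[
J_k(s)=(s-k)_+\quad(r=1),\qquad J_k(s)=\int_0^s(\sigma^q-k^q)_+^{(r-1)/q}d\sigma\quad(r>1).
\]
Then $E_k(t)$ is nonincreasing in $k$ and in $t$, and $J_k(s)\le s^r\mathbf 1_{\{s>k\}}$. For $\tau>0$ let $k_n=2-2^{-n}$ and $t_n=\tau k_n$. Take $k=(k_n+k_{n+1})/2$ and $f=(u^q-k^q)_+$. We claim that, for a.e.\ $t\ge\tau$,
\begin{equation}\label{claim}
\Bigl(\int f^{r/q}d\mu\Bigr)^{1+\delta/r}\le CM^{\delta/r}S\,\Bigl(-E_k'+\frac{2^n}\tau E_{k_n}\Bigr).
\end{equation}

Let first $r=1$. By \eqref{BCpos} we have $(\partial_tu)_+\le u/(|\delta|\tau)$. Also $u\le C2^n(u-k_n)$ on $\{u>k\}$. Hence
\[
F:=\int_{\{u>k\}}(\partial_tu)_-\,d\mu=-E_k'+\int_{\{u>k\}}(\partial_tu)_+\,d\mu\le-E_k'+C\frac{2^n}\tau E_{k_n}.
\]
By \eqref{slices} and \eqref{elliptic},
\[
\int f^{1/q}d\mu\le C\sum_jv_jh_j^{1/q}\le CF^{1/a}\sum_{v_j\ge\mu_0}\left[\frac{v_j^\delta}{\Lambda(v_j)}\right]^{1/a}=C\bigl(FM^\delta S\bigr)^{1/a}.
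\]
This proves \eqref{claim} for $r=1$.

Now let $r>1$. Put $\rho=(r-1)/q$ and $g=f^{(\rho+p-1)/p}$. H\"older's inequality applied to $\int\sigma^{(\rho-1)/p}d\sigma$ gives
\[
|\nabla_{xy}g|^p\le C|\nabla_{xy}f|^{p-1}|\nabla_{xy}f^\rho| .
\]
So $\cE(g)\le-CE_k'$ by \eqref{energy}. Let $s=p/(1+\delta/r)>p$, so that $g^s=f^{r/q}$. Lemma \ref{slice}, applied to $g$ instead of $f$, yields
\[
\|g\|_s^p\le C\sum_jv_j^{p/s}h_j^p\le C\max_{v_j\ge\mu_0}\frac{v_j^{\delta/r}}{\Lambda(v_j)}\;\cE(g)=CM^{\delta/r}S\,\cE(g).
\]
This proves \eqref{claim} for $r>1$.

We have $J_{k_{n+1}}(u)\le C^{n+1}f^{r/q}$. Integrating \eqref{claim} over $[t_n,t_{n+1}]$, we find that $X_n=E_{k_n}(t_n)/M$ satisfies
\[
X_0\le1,\qquad X_{n+1}^{1+\delta/r}\le C_2^{\,n+1}\,\frac S\tau\,X_n
\]
for some $C_2>1$. Choose $A=C_2^{r/|\delta|}$ and $\tau=C_2AS$. Induction gives $X_n\le A^{-n}$. Hence $E_2(2\tau)=0$, that is, $u(2\tau)\le2$.

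\textbf{Case 3.} $\delta=0$.
Put $J_k(s)=\int_0^s(\sigma^q-k^q)_+d\sigma$ and $E_k=\int J_k(u)\,d\mu$. Let $0<w\le1$ and $s=(1+y)k$ with $y\ge w$. Since $q(p-1)=1$,
\[
\frac{(s^q-k^q)^{p-1}}{s-k}\asymp\min\{y,1\}^{p-2}\ge w^{\theta-1}.
\]
Since $J_{(1+w)k}(s)\le(s-k)(s^q-k^q)$, it follows that $(u^q-k^q)_+^p\ge cw^{\theta-1}J_{(1+w)k}(u)$. Suppose that $\mu(\{u>k\})\le v$ from time $t$ on. Then \eqref{energy} and \eqref{FK} give $-E_k'\ge c\Lambda(v)w^{\theta-1}E_{(1+w)k}$. Integrating, we obtain
\begin{equation}\label{step}
E_{(1+w)k}(t+\tau)\le\frac{Cw^{1-\theta}}{\tau\Lambda(v)}\,E_k(t)\qquad(\tau>0).
\end{equation}
If $v<\mu_0$, then already $E_k(t)=0$.

First we descend through the levels $2^j$, $j\ge0$. The inequality
\begin{equation}\label{Pj}
E_{2^j}\le2^{j(q+1-r)}M
\end{equation}
holds at $t=0$ for large $j$, because $u_0$ is bounded. Suppose that it holds for $j+1$ at some time. Distinguishing the cases $u\le2^{j+2}$ and $u>2^{j+2}$, we see that
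\[
J_{2^{j-1}}(u)\le C\bigl(J_{2^{j+1}}(u)+2^{j(q+1-r)}u^r\bigr).
\]
Thus $E_{2^{j-1}}\le C2^{j(q+1-r)}M$ at that time. Also $\mu(\{u>2^{j-1}\})\le v_j$. By \eqref{step} with $w=1$, \eqref{Pj} holds for $j$ after a further time $C/\Lambda(v_j)$, and at once if $v_j<\mu_0$. As $\theta\ge1$, we conclude that $E_1(t_0)\le M$ for some $t_0\le CS$.

Next put $\sigma_j=(S\Lambda(v_j))^{-1/\theta}$ if $v_j\ge\mu_0$, and $\sigma_j=0$ otherwise. Then $\sum_j\sigma_j=1$. Define
\[
w_0=k_0=1,\qquad w_{j+1}=\max\{w_j/2,\sigma_{j+1}\},\qquad k_{j+1}=(1+w_j)^2k_j .
\]
Then $\sigma_j\le w_j\le1$ and $\sum_jw_j\le4$, so $k_j\le e^8$. We construct times $t_j$ with
\[
E_{k_j}(t_j)\le2^{-j}w_j^2M .
\]
This holds for $j=0$. Assume it for some $j$. Since $J_{k_j}(s)\ge cw_j^2$ for $s\ge(1+w_j)k_j$, we have $\mu(\{u>(1+w_j)k_j\})\le v_j$ for $t\ge t_j$, provided $C_1$ is large.

If $v_j<\mu_0$, then $u(t_j)\le e^8$ and we stop. Otherwise apply \eqref{step} with $k=(1+w_j)k_j$ and $w=w_j$. It gives $E_{k_{j+1}}(t_{j+1})\le E_{k_j}(t_j)/8$ with
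\[
t_{j+1}-t_j=Cw_j^{1-\theta}/\Lambda(v_j)\le CS\sigma_j .
\]
Since $w_{j+1}\ge w_j/2$, the induction continues. It stops after finitely many steps, at a time not exceeding $CS$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $\cI(W)\le BW^{-\delta/r}$. So the time in \eqref{smooth} is at most $CB\|u_0\|_r^{-\delta}$ for every $k>0$. Let $k\to0$.
\end{proof}

\section{Propagation and Conservation of Mass}\label{S4}

In this section $u_0\in\ell^1$ and $M=\|u_0\|_1$. For $\rho\in\mathbb N$ put
\[
\zeta_\rho(x)=\min\{1,(2-d(x,x_0)/\rho)_+\},\qquad A_\rho=\{x:\rho\le d(x,x_0)\le2\rho\},
\]
and
\[
\Phi_\rho(t)=\Bigl|\int(u(t)-u_0)\zeta_\rho\,d\mu\Bigr| .
\]

\begin{lemma}\label{flux}
For all $p>1$ and $q>0$,
\[
\Phi_\rho(t)\le\frac C\rho\,M^{1-1/p}\sum_{k\in2^{\mathbb Z}}\Bigl(k^a\int_0^t\mu\bigl(A_\rho\cap\{|u(s)|>k\}\bigr)\,ds\Bigr)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $Q_k(s)$ be the set of adjacent pairs $(x,y)$ with $k<\max\{|u(x,s)|,|u(y,s)|\}\le2k$. Use \eqref{energy} with $J(0)=0$ and
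\[
J'(u)=\operatorname{sgn}(u)\min\bigl\{(|u|^q-(k/2)^q)_+,(2k)^q\bigr\}.
\]
Then $J$ is convex and $0\le J(u)\le(2k)^q|u|$. On $Q_k$ we have $|\nabla_{xy}J'(u)|\ge c|\nabla_{xy}u^q|$. Hence
\begin{equation}\label{level}
\int_0^t\sum_{Q_k(s)}|\nabla_{xy}u^q|^p\omega_{xy}\,ds\le Ck^qM .
\end{equation}
The function $\zeta_\rho$ varies only along edges with both ends in $A_\rho$, and by at most $1/\rho$. By Green's formula,
\[
\Phi_\rho(t)\le\frac1\rho\sum_{k\in2^{\mathbb Z}}\int_0^t\sum_{Q_k(s)\cap(A_\rho\times A_\rho)}|\nabla_{xy}u^q|^{p-1}\omega_{xy}\,ds .
\]
The pairs in the inner sum have total weight at most $2\mu(A_\rho\cap\{|u(s)|>k\})$. H\"older's inequality and \eqref{level} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $m_\rho=t^{-1}\int_0^t\int_{A_\rho}|u|\,d\mu\,ds$. The time integral in Lemma \ref{flux} is at most $t\min\{\mu(B_{2\rho}),m_\rho/k\}$. Since $0<a<1$, the resulting series is dominated by its terms with $k\asymp m_\rho/\mu(B_{2\rho})$. Therefore
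\begin{equation}\label{annulus}
\Phi_\rho(t)^p\le CM^{p-1}t\,(m_\rho/y_\rho)^a,\qquad y_\rho:=\bigl[\rho^p\mu(B_{2\rho})^\delta\bigr]^{1/a}.
\end{equation}

Let $\rho$ run through the numbers $2^iR_0\le R/2$, $i\ge0$. Each vertex lies in at most two of the annuli $A_\rho$, so $\sum m_\rho\le2M$. The intervals $[2\rho,4\rho]$ cover $[2R_0,R]$, so $Y\le C\sum y_\rho$. Hence one of these radii satisfies $m_\rho/y_\rho\le CM/Y$. For this radius, \eqref{annulus} gives
\[
\Phi_\rho(t)\le CM\bigl(tM^\delta Y^{-a}\bigr)^{1/p}.
\]
Since $\mathbf 1_{B_{R_0}}\le\zeta_\rho\le\mathbf 1_{B_R}$, this implies \eqref{prop}.

If the integral diverges, let $R\to\infty$ in the inequality
\[
\Bigl|\int(u(t)-u_0)\,d\mu\Bigr|\le\int_{V\setminus B_{R_0}}(|u(t)|+|u_0|)\,d\mu+CM\bigl(tM^\delta Y^{-a}\bigr)^{1/p},
\]
and then let $R_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By scaling we may assume that $M=1$. Put $m=|\int u_0\,d\mu|>0$. Part (iii) follows from Corollary \ref{C1} with $r=1$.

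(i) By \eqref{smooth} and \eqref{regular}, $|u(t)|\le k$ for $t\ge Ck^{-\delta-p/N}$. This is the upper bound. It also shows that the time integral in Lemma \ref{flux} is at most
\[
C\min\{\rho^N,k^{-1}\}\min\{t,k^{-\delta-p/N}\}.
\]
Put $\xi=k\rho^N$ and $\tau=t\rho^{-N\delta-p}$. For $\tau\le1$ and a small fixed $\eta>0$, we obtain
\[
\Phi_\rho(t)\le C\sum_k\Bigl(\min\{\xi^a,\xi^\delta\}\min\{\tau,\xi^{-\delta-p/N}\}\Bigr)^{1/p}
\le C\sum_k\bigl(\tau^\eta\min\{\xi^a,\xi^{-\eta}\}\bigr)^{1/p}\le C\tau^{\eta/p}.
\]
Thus for large $t$ we can choose $\rho\asymp t^{1/(N\delta+p)}$ with $\Phi_\rho(t)\le m/4$ and $|\int u_0\zeta_\rho\,d\mu|\ge m/2$. Then $\|u(t)\|_\infty\,\mu(B_{2\rho})\ge m/4$, which is the lower bound.

(ii) Here $\delta=-p/N$ and $1/a=N/(N-p)$. For large $W$ we have $\cI(W)\le CW^{-\delta}\log^aW$. So $\|u(t)\|_\infty\le k$ for small $k$ and $t\ge C\log^a(1/k)$. This gives $\|u(t)\|_\infty\le\exp(-ct^{1/a})$.

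For the converse, fix $R_0$ with $\int_{V\setminus B_{R_0}}|u_0|\,d\mu\le m/4$. In Theorem \ref{T4} we have $Y\ge c\log(R/2R_0)$. Taking $R=2R_0\exp(Ct^{1/a})$ with a large $C$, we get $\|u(t)\|_\infty\,\mu(B_R)\ge m/2$ from \eqref{prop}. Hence $\|u(t)\|_\infty\ge\exp(-Ct^{1/a})$ for large $t$.
\end{proof}

\appendix
\section{Optimality of the Exponents}\label{App}

We prove the last assertion of Theorem \ref{T3}, so $r=1$. Suppose that \eqref{smooth} holds with a constant $C=C(p,q)$ and some $0\le\theta'<\theta$ in place of $\theta$. Below, a finitely supported subsolution $\underline u\ge0$ is compared, by Lemma \ref{Kato}, with the nonnegative solution $u$ that has the same initial value.

\textbf{Case 1.} $\delta<0$.
Take the half-line of Example \ref{Ex} with $\gamma=0$. Then \eqref{smooth} would give $\|u(t)\|_\infty\le k$ for small $k$ and $t\ge C\log^{\theta'}(1/k)$. Since $\theta'<a$, this contradicts Theorem \ref{T5}(ii).

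\textbf{Case 2.} $\delta>0$.
On the $3$-regular tree, \eqref{FK} holds with a constant $\Lambda$. Put
\[
\underline u=A(t)\bigl(1-d(x,x_0)/R\bigr)_+^{(p-1)/\delta},\qquad A'=-\Bigl(\frac a{\delta R}\Bigr)^{p-1}A^a,\quad A(0)=2 .
\]
Convexity of $s\mapsto s_+^{a/\delta}$ gives, on every edge,
\[
\nabla_{xy}\underline u^q\ge-\frac{aA^q}{\delta R}\bigl(1-d(x,x_0)/R\bigr)_+^{1/\delta}.
\]
Hence $\cL\underline u\le0$, and $\|u(t)\|_\infty>1$ for $t\le cR^{p-1}$. But $\|u_0\|_1\le C2^R$, so \eqref{smooth} would give $\|u(t)\|_\infty\le1$ for $t\ge CR^{\theta'}$. This is a contradiction for large $R$.

\textbf{Case 3.} $\delta=0$ and $p\le2$.
Nonnegative solutions satisfy $\partial_tu\ge-u$. On the same tree, with $u_0=e^R\mathbf 1_{\{x_0\}}$, we therefore have $\|u(t)\|_\infty>1$ for $t<R$. This excludes $\theta'<1$.

\textbf{Case 4.} $\delta=0$ and $p>2$.
Fix $K>\max\{16C,2\}$ and let $L$ be large. On $\{0,1,\dots\}$ put
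\[
\omega_{n,n+1}=2^n,\quad\nu(n)=2^{n+1}\quad(n<L),\qquad\omega_{n,n+1}=1,\quad\nu(n)=K2^L\quad(n\ge L),
\]
and take the double as in Section \ref{nonuniq}. Sets of measure less than $K2^L$ lie in $\{n<L\}$. Their boundary weight is at least a quarter of their measure. Every nonempty finite set has boundary weight at least $1$. So \eqref{FK} holds with a function $\Lambda$ that equals a constant $c_p$ on $(0,K2^L)$.

For large $L$, the function
\[
\underline u(n,t)=2K^{-n/L}\exp\Bigl(-t\Bigl(\frac{q\log K}L\Bigr)^{p-1}\Bigr)\mathbf 1_{\{n\le L\}}
\]
is a subsolution, and its initial mass is at most $2^{L+4}$. Thus $\|u(t)\|_\infty>1$ for $t\le cL^{p-1}$. On the other hand $C2^{L+4}<K2^L$, so \eqref{smooth} would give $\|u(t)\|_\infty\le1$ for $t\ge C'L^{\theta'}$, with $C'$ independent of $L$. This contradiction completes the proof of Theorem \ref{T3}. \qed

\end{document}
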